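\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\title{A short proof of the reverse Fefferman--Stein\\
distribution inequality on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
J.~Chen recently proved that the nontangential maximal function $N$ and
the area integral $A$ of a product Poisson extension satisfy
$\int\min(N,\lambda)^2\le C\int\min(A,\lambda)^2$.
We give a short, self-contained proof. The mean value property yields
reproducing kernels, supported in cones, whose Gram matrix is dominated
entrywise by that of normalized indicators of balls. Entrywise domination
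passes to tensor products, and a $TT^*$ argument finishes the proof.
The argument is the same for any number of factors and for Hilbert-valued
functions, and it uses only the vertical part of the area integral.
\end{abstract}

\section{Introduction}

Let $k\ge1$, $X=\R^{d_1}\times\dots\times\R^{d_k}$ and
$U=X\times(0,\infty)^k$. Let $\HH$ be a Hilbert space with norm $|\cdot|$.
For $f\in L^2(X;\HH)$, let
\[
 u(w,t)=P^{(1)}_{t_1}\cdots P^{(k)}_{t_k}f(w),\qquad (w,t)\in U,
\]
where $P^{(i)}$ is the Poisson semigroup in the $i$th factor.
For $a\in(0,\infty)^k$, put
\[
 R_a(w,t)=\prod_{i=1}^kB(w_i,a_it_i),\qquad
 \Gamma_a(x)=\{\zeta\in U:x\in R_a(\zeta)\},
\]
where all balls are open. Thus $\Gamma_a(x)$ is the product cone of
aperture $a$ with vertex $x$. Write
\[
 F=t_1\cdots t_k\,\partial_{t_1}\cdots\partial_{t_k}u,\qquad
 d\nu=\frac{dw\,dt}{t_1\cdots t_k},
\]
and, for $\alpha,\beta\in(0,\infty)^k$, define
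\[
 N_\alpha f(x)=\sup_{\Gamma_\alpha(x)}|u|,\qquad
 S_\beta f(x)=\Bigl(\int_{\Gamma_\beta(x)}|F(\zeta)|^2\,
 \frac{d\nu(\zeta)}{|R_\beta(\zeta)|}\Bigr)^{1/2}.
\]
The Lusin area integral $A_\beta f$ is defined like $S_\beta f$, with each
$\partial_{t_i}$ replaced by the full gradient
$(\nabla_{w_i},\partial_{t_i})$. In particular $S_\beta f\le A_\beta f$.
Finally, for $g\ge0$ and $\lambda>0$, let
\[
 \Phi_\lambda(g)=\int_X\min\{g^2,\lambda^2\}\,dx
 =\int_{\{g\le\lambda\}}g^2\,dx+\lambda^2|\{g>\lambda\}|.
\]

\paragraph{Known results.}
For $k=1$, Fefferman and Stein~\cite{FS} proved distribution inequalities
in both directions,
\[
 \lambda^2|\{A>\lambda\}|\le C\Phi_\lambda(N)
 \qquad\text{and}\qquad
 \lambda^2|\{N>\lambda\}|\le C\Phi_\lambda(A);
\]
see also Burkholder and Gundy~\cite{BG}. The first was extended to product
domains by Gundy and Stein~\cite{GS} and by Merryfield~\cite{Me}; for
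recent versions see \cite{Li,FGWW}. Gundy and Stein also obtained a
probabilistic version of the second, or reverse, inequality. The reverse
inequality itself was established on product spaces only recently, by
Chen~\cite[Theorem~1.1]{Chen}, in the form
\begin{equation}\label{eq:chen}
 \Phi_\lambda(N_\alpha f)\le C\,\Phi_\lambda(A_\beta f).
\end{equation}
He proves \eqref{eq:chen} for $k=2$ and scalar $f\in C_c^\infty(X)$, and
for $k=1$ and Hilbert-valued $f$. A closing remark indicates the extension
to more factors. To my knowledge, his is the only previous proof for
$k\ge2$.

\paragraph{What is new.}
We give a simpler proof of \eqref{eq:chen}. It consists of one lemma about
an explicit kernel on a single half-space, followed by a $TT^*$ argument.
Apart from calculus, it uses only the mean value property of harmonic
functions and the $L^2$ Hardy--Littlewood maximal theorem.

Let $Mg(x)$ be the supremum of the averages of $|g|$ over all products of
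balls $B_1\times\dots\times B_k$ containing $x$. Then
$Mg\le2^{d_1+\dots+d_k}M_1\cdots M_kg$, where $M_i$ is the centered
Hardy--Littlewood operator in the $i$th factor. So $M$ is bounded on
$L^2(X)$.

\begin{theorem}
There are $\delta,C>0$, depending only on $d_1,\dots,d_k,\alpha,\beta$,
such that the following holds for every Hilbert space $\HH$ and every
$f\in L^2(X;\HH)$. If $E\subset X$ is measurable and
$G=\{M\ind_{E^c}\le\delta\}$, then
\begin{equation}\label{eq:local}
 \int_G(N_\alpha f)^2\,dx\le C\int_E(S_\beta f)^2\,dx.
\end{equation}
Consequently, for every $\lambda>0$,
\begin{equation}\label{eq:main}
 \Phi_\lambda(N_\alpha f)\le C\,\Phi_\lambda(S_\beta f)
 \le C\,\Phi_\lambda(A_\beta f).
\end{equation}
\end{theorem}

The cases $k=2$ and $k=1$ of \eqref{eq:main} contain both assertions of
\cite[Theorem~1.1]{Chen}. Two strengthenings come at no extra cost.
First, \eqref{eq:main} needs only the vertical derivatives of $u$.
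Second, the local estimate \eqref{eq:local} holds for the nontangential
maximal function, whereas \cite[Theorem~1.2]{Chen} gives it for the
radial one.

\paragraph{Credit.}
We keep Chen's plan of reconstructing $u$ from $F$ inside cones in order
to prove a local $L^2$ estimate. Reproducing formulas with compactly
supported kernels, and the cancellation used in part (c) of the Lemma, are
familiar from Calder\'on's work~\cite{Ca}; see \cite{CF} for the product
setting. The density argument in Step~2 below is standard
\cite{FS,CMS,Chen}. Linearizing a maximal operator and estimating $TT^*$
is the Kolmogorov--Seliverstov--Plessner method; see
\cite[Chapter~XIII]{Zy} and \cite{Ba}. The new ingredients are the kernel
\eqref{eq:kernel} and the use of the Gram comparison \eqref{eq:gram}.
No result of these papers is assumed below.

\section{A reproducing kernel on one half-space}

In this section $(w,t)\in\R^{d+1}_+=\R^d\times(0,\infty)$, and $\Delta_w$
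is the Laplacian in $w$ alone. Fix a real radial function
$\sigma\in C_c^\infty(\R^{d+1})$ with integral $1$, supported in the open
ball of radius $1/2$ about the origin. For $(y,r)\in\R^{d+1}_+$, let
\[
 \sigma_{y,r}(w,t)=r^{-d-1}\sigma\Bigl(\frac{w-y}r,\frac{t-r}r\Bigr).
\]
On the support of $\sigma_{y,r}$ we have
\begin{equation}\label{eq:supp}
 r/2<t<3r/2\qquad\text{and}\qquad |w-y|<t.
\end{equation}
By the mean value property, $g(y,r)=\iint\sigma_{y,r}\,g\,dw\,dt$ for every
harmonic $g:\R^{d+1}_+\to\HH$. For $(y,s)\in\R^{d+1}_+$, define a real
function of $(w,t)$ by
\begin{equation}\label{eq:kernel}
 \kappa_{y,s}=s\,\sigma_{y,s}+\frac{s^2}2\,\partial_t\sigma_{y,s}
 +\int_s^\infty\frac{r^2}2\,\Delta_w\sigma_{y,r}\,dr.
\end{equation}

\begin{lemma}
\leavevmode
\begin{enumerate}
\item[\rm(a)] $|\kappa_{y,s}(w,t)|\le C_d\,t^{-d}$, and
$\kappa_{y,s}(w,t)=0$ unless $t>s/2$ and $|w-y|<t$.
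\item[\rm(b)] If $v:\R^{d+1}_+\to\HH$ is harmonic and
$|\partial_t^jv(w,t)|\le C_v\,t^{-j-d/2}$ for $j=0,1,2$, then
\[
 v(y,s)=\iint\kappa_{y,s}\,\partial_tv\,dw\,dt.
\]
\item[\rm(c)] If $L\ge5$, $B=B(y,Ls)$ and $B'=B(y',Ls')$, then
\[
 \Bigl|\iint\kappa_{y,s}\,\kappa_{y',s'}\,\frac{dw\,dt}t\Bigr|
 \le C_{d,L}\,\frac{|B\cap B'|}{|B|\,|B'|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The support statement follows from \eqref{eq:supp}. The first two
terms of \eqref{eq:kernel} are $O(s^{-d})$ and vanish unless
$s/2<t<3s/2$. The integrand in the third term is $O(r^{-d-1})$ and
vanishes unless $2t/3<r<2t$.

\smallskip
(b) By harmonicity,
\[
 \partial_t\Bigl(v-t\,\partial_tv+\frac{t^2}2\,\partial_t^2v\Bigr)
 =\frac{t^2}2\,\partial_t^3v=-\frac{t^2}2\,\Delta_w\partial_tv.
\]
The expression in parentheses tends to $0$ as $t\to\infty$. Integrating
from $s$ to $\infty$ gives
\[
 v(y,s)=s\,\partial_tv(y,s)-\frac{s^2}2\,\partial_t^2v(y,s)
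 +\int_s^\infty\frac{r^2}2\,\Delta_w\partial_tv(y,r)\,dr.
\]
Apply the mean value property to the harmonic functions $\partial_tv$,
$\partial_t^2v$ and $\Delta_w\partial_tv$. Then integrate by parts, moving
one $\partial_t$ onto $\sigma_{y,s}$ in the second term and $\Delta_w$ onto
$\sigma_{y,r}$ in the third. This gives (b). Fubini's theorem applies
because
$r^2\iint|\Delta_w\sigma_{y,r}|\,|\partial_tv|\,dw\,dt=O(r^{-1-d/2})$.

\smallskip
(c) Assume $s\ge s'$, and put $D=|y-y'|$. Suppose first that $D<4s$.
By (a), the left side is at most
$C\int_{s/2}^\infty t^{-d-1}\,dt\le Cs^{-d}$. Also
$B(y',s')\subset B\cap B'$, so
$|B\cap B'|/(|B||B'|)\ge L^{-d}/|B|=c_{d,L}\,s^{-d}$, as required.

Now suppose that $D\ge4s$. We show that the integral is zero. Let
\[
 \psi(w)=\int_{2/3}^{2}\frac{r^2}2\,\Delta_w\sigma_{0,r}(w,1)\,dr,
 \qquad \psi_t(w)=t^{-d}\psi(w/t).
\]
The function $\psi$ is the Laplacian of a smooth radial function supported
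in the unit ball of $\R^d$. So it is radial, supported in that ball, and
has integral $0$. If $t>2s$, the first two terms of \eqref{eq:kernel}
vanish, and the integral covers the whole range $2t/3<r<2t$. Substituting
$r\mapsto tr$ gives $\kappa_{y,s}(w,t)=\psi_t(w-y)$, and likewise
$\kappa_{y',s'}(w,t)=\psi_t(w-y')$. Hence
\[
 \kappa_{y,s}(w,t)\,\kappa_{y',s'}(w,t)=\psi_t(w-y)\,\psi_t(w-y')
\]
for $t>2s$. This also holds for $t\le2s$, since then $B(y,t)$ and
$B(y',t)$ are disjoint and both sides vanish. Write the radial function
$\psi*\psi$ as $w\mapsto q(|w|)$. Integrating in $w$, substituting
$\tau=D/t$ and using polar coordinates, we get
\begin{align*}
 \iint\kappa_{y,s}\,\kappa_{y',s'}\,\frac{dw\,dt}t
 &=\int_0^\infty t^{-d}q(D/t)\,\frac{dt}t
 =D^{-d}\int_0^\infty q(\tau)\,\tau^{d-1}\,d\tau\\
 &=\frac{D^{-d}}{|\mathbb S^{d-1}|}\Bigl(\int_{\R^d}\psi\Bigr)^2=0.
\end{align*}
(For $d=1$, radial means even and $|\mathbb S^0|=2$.)
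\end{proof}

\section{Proof of the Theorem}

Put
\[
 L=\max_{1\le i\le k}\max\{5,\,1+2\alpha_i,\,\beta_i\},\qquad
 R(\zeta)=R_{(L,\dots,L)}(\zeta),\qquad
 \delta=\frac12\prod_{i=1}^k\Bigl(\frac{\beta_i}L\Bigr)^{d_i}.
\]
Then $R(\zeta)$ contains $R_\alpha(\zeta)$ and $R_\beta(\zeta)$, and
$\delta|R(\zeta)|=\frac12|R_\beta(\zeta)|$.

\paragraph{Step 1: take products.}
For $z=(y,s)\in U$, let
$K_z(w,t)=\prod_{i=1}^k\kappa_{y_i,s_i}(w_i,t_i)$, where the $i$th factor
is the kernel \eqref{eq:kernel} in dimension $d_i$. By scaling, the Poisson
kernel $p_t$ of $\R^d$ satisfies
$\|\partial_t^jp_t\|_2=c_{j,d}\,t^{-j-d/2}$. So the Cauchy--Schwarz
inequality gives
\[
 |\partial_{t_1}^{j_1}\cdots\partial_{t_k}^{j_k}u(w,t)|
 \le C\|f\|_2\prod_{i=1}^kt_i^{-j_i-d_i/2},\qquad 0\le j_i\le2.
\]
Since $u$ and its derivatives are harmonic in each pair $(w_i,t_i)$, we
may apply part (b) of the Lemma in each pair in turn. We obtain
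\begin{equation}\label{eq:rep}
 u(z)=\int_UK_z\,F\,d\nu,
\end{equation}
where the integral converges absolutely by part (a) and the bound above.
Multiplying the $k$ inequalities of part (c) gives
\begin{equation}\label{eq:gram}
 \Bigl|\int_UK_z\,K_{z'}\,d\nu\Bigr|
 \le C\,\frac{|R(z)\cap R(z')|}{|R(z)|\,|R(z')|},\qquad z,z'\in U.
\end{equation}

\paragraph{Step 2: localize.}
Let $\Omega=\{\zeta\in U:|E\cap R_\beta(\zeta)|\ge\frac12|R_\beta(\zeta)|\}$.
By Tonelli's theorem,
\begin{equation}\label{eq:energy}
 \int_E(S_\beta f)^2\,dx
 =\int_U|F(\zeta)|^2\,\frac{|E\cap R_\beta(\zeta)|}{|R_\beta(\zeta)|}\,
 d\nu(\zeta)\ge\frac12\int_\Omega|F|^2\,d\nu.
\end{equation}
We claim that \emph{$K_z$ vanishes outside $\Omega$ whenever
$z\in\Gamma_\alpha(x)$ for some $x\in G$.} Indeed, write $z=(y,s)$, and
suppose that $K_z(\zeta)\ne0$, where $\zeta=(w,t)$. By part (a) of the
Lemma,
\[
 |x_i-w_i|<\alpha_is_i+t_i<(2\alpha_i+1)t_i\le Lt_i
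 \qquad\text{for all }i.
\]
So $R(\zeta)$ contains the point $x\in G$, and therefore
\[
 |E^c\cap R_\beta(\zeta)|\le|E^c\cap R(\zeta)|\le\delta|R(\zeta)|
 =\tfrac12|R_\beta(\zeta)|.
\]
Thus $\zeta\in\Omega$.

\paragraph{Step 3: the $TT^*$ argument.}
Let $z^1,z^2,\dots$ be dense in $U$. Since $u$ is continuous and the cones
are open, the simple functions
\[
 g_J=\max_{1\le j\le J}|u(z^j)|\,\ind_{R_\alpha(z^j)}
\]
increase pointwise to $N_\alpha f$. It therefore suffices to bound the
finite quantity $I=\int_Gg_J^2\,dx$ independently of $J$. We may assume
$I>0$.

Partition $G\cap\{g_J>0\}$ into sets $G_j$ according to the first index
$j$ attaining the maximum. In the sums below, omit the indices for which
$G_j$ is empty. Write
\[
 R_j=R(z^j),\qquad K_j=K_{z^j},\qquad a_j=|G_j|\,u(z^j)\in\HH.
\]
Then $g_J=|u(z^j)|$ on $G_j$, and
$G_j\subset G\cap R_\alpha(z^j)\subset R_j$. By Step~2, $K_j$ vanishes
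outside $\Omega$. So \eqref{eq:rep} gives
\begin{equation}\label{eq:dual}
 I=\sum_j\langle u(z^j),a_j\rangle
 =\int_\Omega\Bigl\langle F,\sum_jK_ja_j\Bigr\rangle\,d\nu
 \le\|F\|_{L^2(\Omega,\nu)}\,\Bigl\|\sum_jK_ja_j\Bigr\|_{L^2(U,\nu)}.
\end{equation}
Expanding the square and using \eqref{eq:gram}, we find
\[
 \Bigl\|\sum_jK_ja_j\Bigr\|_{L^2(U,\nu)}^2
 \le C\sum_{j,l}|a_j|\,|a_l|\,\frac{|R_j\cap R_l|}{|R_j|\,|R_l|}
 =C\|h\|_2^2,
 \qquad h:=\sum_j|a_j|\,\frac{\ind_{R_j}}{|R_j|}\in L^2(X).
\]
Since $G_j\subset R_j$, the average of $h$ over $R_j$ is at most $Mh(x)$
for every $x\in G_j$. Hence
\[
 \|h\|_2^2=\sum_j|u(z^j)|\,|G_j|\,\frac1{|R_j|}\int_{R_j}h\,dx
 \le\int_Gg_J\,Mh\,dx\le CI^{1/2}\|h\|_2.
\]
Thus $\|h\|_2\le CI^{1/2}$, and \eqref{eq:dual} yields
$I\le C\|F\|_{L^2(\Omega,\nu)}\,I^{1/2}$. By \eqref{eq:energy},
$I\le C\int_E(S_\beta f)^2\,dx$. Letting $J\to\infty$ proves
\eqref{eq:local}.

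\paragraph{Conclusion.}
Take $E=\{S_\beta f\le\lambda\}$. By Chebyshev's inequality,
$|G^c|\le\delta^{-2}\|M\ind_{E^c}\|_2^2\le C|E^c|$. Therefore
\[
 \Phi_\lambda(N_\alpha f)\le\int_G(N_\alpha f)^2\,dx+\lambda^2|G^c|
 \le C\Bigl(\int_E(S_\beta f)^2\,dx+\lambda^2|E^c|\Bigr)
 =C\,\Phi_\lambda(S_\beta f).
\]
Since $S_\beta f\le A_\beta f$, this proves \eqref{eq:main}.\qed

\section{Comparison with the earlier proof}

Step~2 and the Conclusion are common to our proof and that of \cite{Chen}.
The following parts of that proof are no longer needed; the numbers refer
to \cite{Chen}.

\begin{enumerate}
\item \emph{The maximal lemma} (Lemma~2.2). There the reconstruction
operator is split into a main term, bounded using Plancherel's theorem,
and an error. The error is split into four pieces, which are majorized by
a singular integrable kernel. Here the operator is not decomposed and no
Fourier transform is used. Two of our kernels are either close, in which
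case their size bound suffices, or exactly orthogonal.

\item \emph{The product maximal estimate} (Proposition~3.1). There the
tensor product is expanded into main, mixed and error terms, $2^k$ in all
for $k$ factors, and these are estimated separately. Here one multiplies
$k$ scalar inequalities to get \eqref{eq:gram}.

\item \emph{The passage from radial to nontangential maximal functions}
(Lemmas~2.1, 2.4--2.6, 3.5 and 3.7, and Proposition~2.7). This uses an
oscillation estimate, two change-of-aperture inequalities, two hybrid
maximal--square functions, and the one-parameter theorem with values in an
auxiliary $L^2$ space. Here the whole stage is absent. Formula
\eqref{eq:rep} is applied directly at an arbitrary point of the cone, and
the apertures affect only the choice of $L$ and $\delta$. The scalar
theorem does not pass through a vector-valued one.
\end{enumerate}

\begin{thebibliography}{99}

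\bibitem{Ba} J.~Barrionuevo, \emph{Estimates for some Kakeya-type maximal
operators}, Trans. Amer. Math. Soc. \textbf{335} (1993), 667--682.

\bibitem{BG} D.~L.~Burkholder and R.~F.~Gundy, \emph{Distribution function
inequalities for the area integral}, Studia Math. \textbf{44} (1972),
527--544.

\bibitem{Ca} A.~P.~Calder\'on, \emph{An atomic decomposition of
distributions in parabolic $H^p$ spaces}, Adv. Math. \textbf{25} (1977),
216--225.

\bibitem{CF} S.-Y.~A.~Chang and R.~Fefferman, \emph{A continuous version of
duality of $H^1$ with BMO on the bidisc}, Ann. of Math. (2) \textbf{112}
(1980), 179--201.

\bibitem{Chen} J.~Chen, \emph{Fefferman--Stein type distribution function
inequalities on product spaces}, arXiv:2611.11186 (2026).

\bibitem{CMS} R.~R.~Coifman, Y.~Meyer and E.~M.~Stein, \emph{Some new
function spaces and their applications to harmonic analysis}, J. Funct.
Anal. \textbf{62} (1985), 304--335.

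\bibitem{FS} C.~Fefferman and E.~M.~Stein, \emph{$H^p$ spaces of several
variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{FGWW} Z.~Fu, L.~Grafakos, W.~Wang and Q.~Wu,
\emph{Characterizations of Hardy spaces on tube domains over polyhedral
cones}, arXiv:2603.16097 (2026).

\bibitem{GS} R.~F.~Gundy and E.~M.~Stein, \emph{$H^p$ theory for the
poly-disc}, Proc. Nat. Acad. Sci. U.S.A. \textbf{76} (1979), 1026--1029.

\bibitem{Li} J.~Li, \emph{On Fefferman--Stein type inequality on Shilov
boundaries and applications}, arXiv:2311.05291 (2023).

\bibitem{Me} K.~G.~Merryfield, \emph{On the area integral, Carleson
measures and $H^p$ in the polydisc}, Indiana Univ. Math. J. \textbf{34}
(1985), 663--685.

\bibitem{Zy} A.~Zygmund, \emph{Trigonometric Series}, 2nd ed., Vol.~II,
Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
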